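\documentclass[a4paper,UKenglish]{lipics-v2018}
\usepackage{microtype}

\title{An Efficient Approximation Scheme for Multistage Knapsack}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{An Efficient Approximation Scheme for Multistage Knapsack}
\authorrunning{Claude}
\Copyright{CC-BY}
\subjclass{}
\keywords{Knapsack, multistage optimization, approximation schemes}
\hideLIPIcs
\nolinenumbers

\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\maketitle

\begin{abstract}
In the {\sc Multistage Knapsack} problem, the same $n$ objects are packed at each of $T$ time steps, under weights, profits and capacities that vary, and an object earns a bonus whenever its status is left unchanged between two steps. Bampis, Escoffier and Teiller gave a PTAS with running time $T n^{O(1/\epsilon^6)}$. Fairstein, Kulik, Naor and Raz later showed that there is no efficient PTAS (EPTAS), unless $FPT=W[1]$, if staying in the knapsack and staying out of it may be rewarded differently.

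We show that the original problem does have an EPTAS. It is deterministic and runs in time $2^{O(\min\{T,1/\epsilon\}/\epsilon)}|I|^{O(1)}$, hence in time $2^{O(1/\epsilon^2)}|I|^{O(1)}$ for every horizon. We then prove that the exponent is essentially optimal over the whole range of $T$: lowering it by a fixed power of $1/\epsilon$ would solve {\sc 3-Sat} on $m$ clauses in time $2^{O(m^{1-\delta})}$ for some $\delta>0$. For every fixed $T\ge 2$ we also give a statement that needs no hypothesis: approximating the problem is equivalent to solving {\sc Subset Sum} exactly on $\Theta(1/\epsilon)$ numbers.
\end{abstract}

\section{Introduction}

A plan that covers several periods is judged both on how well it does in each period and on how much it changes from one period to the next. The \emph{multistage} model of Gupta et al.~\cite{Gupta} and Eisenstat et al.~\cite{Eisenstat} puts these two criteria into one objective. Bampis, Escoffier and Teiller~\cite{BET} applied it to {\sc Knapsack}, motivated by power plants and data centers, where the units share a resource and are costly to switch on or off. Their main theorem is a polynomial time approximation scheme (PTAS).

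That scheme guesses the most rewarding objects of an optimal solution, so the degree of its running time grows with $1/\epsilon$. This looks hard to avoid. Two time steps tied by large bonuses behave like a two-dimensional knapsack, and that problem has no \emph{efficient} PTAS (EPTAS), that is, no scheme running in time $f(1/\epsilon)|I|^{O(1)}$, unless $FPT=W[1]$~\cite{KS}.

We show that it can be avoided, and we determine the best function $f$ up to lower order factors in its exponent. The starting point is that the empty solution collects every bonus. Only few objects can therefore have a bonus that is large compared to the optimum, and we know in advance which ones they are.

\subsection{Problem definition}

\begin{defn}[\cite{BET}]
An instance $I$ of {\sc Multistage Knapsack} consists of a horizon $T$, a set $N=\{1,\dots,n\}$ of objects, and the following nonnegative rational numbers:
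\begin{itemize}
\item a capacity $C_t$, profits $p_{ti}$ and weights $w_{ti}$, for $1\le t\le T$ and $i\in N$;
\item bonuses $B_{ti}$, for $1\le t<T$ and $i\in N$.
\end{itemize}
A solution is a sequence $S=(S_1,\dots,S_T)$ of subsets of $N$. It is feasible if $w_t(S_t)\le C_t$ for all $t$. The goal is to find a feasible solution maximizing
\[
g(S)=\sum_{t=1}^T p_t(S_t)+\sum_{t=1}^{T-1}\ \sum_{i\notin S_t\sd S_{t+1}}B_{ti}.
\]
The two terms are the \emph{knapsack profit} and the \emph{transition profit}.
\end{defn}

Here $w_t(X)=\sum_{i\in X}w_{ti}$, and other functions on objects are extended to sets in the same way. We write $|I|$ for the encoding length and $\OPT$ for the optimal value. The bonus is \emph{uniform} if all $B_{ti}$ are equal.

\subsection{Related works}

\noindent{\bf Multistage combinatorial optimization.}
The scheme of~\cite{BET} takes time $n^{O(T^5/\epsilon)}$ for a constant horizon. Cutting a long horizon into windows of length $O(1/\epsilon)$ then gives time $Tn^{O(1/\epsilon^6)}$. The same paper excludes an FPTAS for $T=2$, unless $P=NP$.

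The closest later work is by Fairstein, Kulik, Naor and Raz~\cite{FKNR}. They give a PTAS for a more general model, with several knapsacks per step, bounded change costs, and separate gains for staying in and for staying out. They also prove that this model has no EPTAS unless $FPT=W[1]$, even with two steps, one knapsack per step and no change costs. This does not cover the symmetric bonuses of~\cite{BET}, for which, to our knowledge, neither an EPTAS nor its impossibility was known.

\medskip\noindent{\bf Knapsack variants.}
For $T=1$ there is an FPTAS~\cite{IK}. The $d$-dimensional knapsack problem has a PTAS~\cite{Caprara}, recently accelerated by Bringmann, Kulik and W\k{e}grzycki~\cite{BKW}, who also prove that its two-dimensional case is equivalent to $k$-SUM. They discard a few objects of small profit to create slack, and then round the weights to compute representative solutions. Section~\ref{sec:list} follows a related plan. We cannot afford to discard objects, so we create slack by an exchange between two objects of similar profit. Exchanges within profit classes are a familiar tool in efficient schemes; see for instance~\cite{DKS}.

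\medskip\noindent{\bf Complexity assumptions.}
Lower bounds for approximation schemes have usually been based on the Exponential Time Hypothesis (ETH) or on its gap version. Refutations of ETH were announced in October 2026, so we use neither. We use the following weaker hypothesis, which the announced algorithms leave standing~\cite{Kundu}. We state it in terms of clauses; see~\cite{SH} for its use in this form and in combination with the next theorem.

\begin{defn}[Weak ETH]
There is no $\delta>0$ such that {\sc 3-Sat} on formulas with $m$ clauses can be solved in time $2^{O(m^{1-\delta})}$.
\end{defn}

\begin{theorem}[Dinur~\cite{Dinur}, building on~\cite{BS}]\label{th:pcp}
There are a constant $\gamma\in(0,1)$ and a polynomial time algorithm that maps a 3-CNF formula $\varphi_0$ with $m_0$ clauses to a 3-CNF formula $\varphi$ with $m\le m_0(\log m_0)^{O(1)}$ clauses, with the following properties. If $\varphi_0$ is satisfiable, then so is $\varphi$. Otherwise every assignment violates at least $\gamma m$ clauses of $\varphi$.
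\end{theorem}

\subsection{Our contribution}

Our main result is a deterministic $(1-\epsilon)$-approximation algorithm with running time
\[
2^{O(\min\{T,\,1/\epsilon\}/\epsilon)}\,|I|^{O(1)}
\]
(Theorem~\ref{th:main}). Under Weak ETH, the exponent cannot be lowered by a fixed power of $1/\epsilon$, whether $T$ equals $2$, is of order $1/\epsilon$, or is any power of $1/\epsilon$ in between (Theorem~\ref{th:lower}). The table omits factors that are polynomial in $|I|$ with a degree independent of $\epsilon$ and $T$, and $\delta>0$ is arbitrary.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & $T\ge2$ fixed & any $T$\\
\hline
scheme of \cite{BET} & $n^{O(T^5/\epsilon)}$ & $n^{O(1/\epsilon^6)}$\\
this paper & $2^{O(T/\epsilon)}$ & $2^{O(1/\epsilon^2)}$\\
\hline
excluded under Weak ETH & $2^{O(1/\epsilon^{1-\delta})}$ & $2^{O(1/\epsilon^{2-\delta})}$\\
\hline
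\end{tabular}
\end{center}

Two further results complete the picture. For fixed $T\ge2$, the best dependence on $1/\epsilon$ is that of {\sc Subset Sum} on the number of items, up to a constant factor in the exponent and as long as the exponent is at least a square root (Theorem~\ref{th:equiv}). With a uniform bonus, the exponent for arbitrary $T$ drops to $O(\epsilon^{-3/2})$ (Proposition~\ref{prop:uniform}).

\section{ILP formulation}\label{sec:ilp}

We use one variable per object and per set of time steps, as in~\cite{FKNR}. A \emph{schedule} is a set $\sigma\subseteq\{1,\dots,T\}$. The \emph{reward} $g_i(\sigma)$ is the profit and bonus earned by object $i$ when it is taken exactly at the steps in $\sigma$.

A \emph{solution on} $A\subseteq N$ is a sequence $X$ of $T$ subsets of $A$. Its value $g_A(X)$ is the sum of the rewards of the objects of $A$, including those that are never taken. Values add up when solutions on disjoint sets of objects are merged. Given capacities $C'_t$ and a set $\Sigma_i$ of allowed schedules for each $i\in A$, the best solution on $A$ is described by
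\[
(ILP)\qquad
\left\{\begin{array}{ll}
\max\ \sum\limits_{i\in A}\sum\limits_{\sigma\in\Sigma_i}g_i(\sigma)\,y_{i\sigma}\\[2mm]
\sum\limits_{\sigma\in\Sigma_i}y_{i\sigma}=1 & \forall i\in A\\[2mm]
\sum\limits_{i\in A}\ \sum\limits_{\sigma\in\Sigma_i:\,t\in\sigma}w_{ti}\,y_{i\sigma}\le C'_t & \forall t\in\{1,\dots,T\}\\[2mm]
y_{i\sigma}\in\{0,1\} & \forall i\in A,\ \forall\sigma\in\Sigma_i.
\end{array}\right.
\]
Let $(LP)$ be the relaxation with $y_{i\sigma}\ge0$. If it is feasible, an optimal basic solution can be found in time $2^{O(T)}|I|^{O(1)}$. An object is \emph{split} if at least two of its variables are positive. A basic solution has at most $|A|+T$ positive variables, and every object has at least one. Hence \emph{a basic solution has at most $T$ split objects}.

We assume that $p_{ti}=0$ whenever $w_{ti}>C_t$, which does not change the value of any feasible solution. Let $P_t$ be the optimal value of the fractional knapsack problem at time $t$ alone, and let
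\[
\beta=\sum_{t,i}B_{ti},\qquad V=\beta+\sum_{t=1}^TP_t .
\]

\begin{lemma}\label{lem:V}
$V\le3\,\OPT$.
\end{lemma}
\begin{proof}
The empty solution has value $\beta$. At time $t$, some optimal fractional knapsack has at most one fractional object, and this object either fits alone or has profit $0$. So some feasible set has profit at least $P_t/2$. Using such a set at each step gives $\OPT\ge\frac12\sum_tP_t$.
\end{proof}

\section{An efficient polynomial time approximation scheme}

If $V=0$ the empty solution is optimal, so assume $V>0$. Fix an integer $K\ge1$, which will be of order $1/\epsilon$, and define the \emph{unit}
\[
u=\frac{V}{KT}.
\]
By Lemma~\ref{lem:V}, we can afford to lose a constant number of units per time step.

Put $B_{0i}=B_{Ti}=0$. Changing the decision for object $i$ at time $t$ changes the transition profit by at most $\lambda_{ti}=B_{(t-1)i}+B_{ti}$. We call the pair $(t,i)$ \emph{critical} if $\lambda_{ti}>u$. If $\kappa$ is the number of critical pairs, then
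\begin{equation}\label{eq:kappa}
\kappa\le 2\beta/u\le2KT.
\end{equation}
An object $i$ is \emph{sticky} if $\sum_tB_{ti}>u/K$, and \emph{loose} otherwise. There are at most $K\beta/u\le K^2T$ sticky objects.

The scheme has two ingredients.
\begin{itemize}
\item For the sticky objects, we compute a short list of solutions such that every solution is dominated in weight, and almost in value, by a member of the list (Section~\ref{sec:list}). Trying all $2^{T}$ schedules for each sticky object would be far too slow.
\item For the loose objects, we round a linear program (Section~\ref{sec:loose}).
\end{itemize}
Section~\ref{sec:short} combines them for $T\le K$, and Section~\ref{sec:long} removes this restriction.

\subsection{Bounding the number of relevant solutions}\label{sec:list}

In this section $H\subseteq N$ is an arbitrary nonempty set of objects, $h=|H|$, and $\kappa_H$ is the number of critical pairs $(t,i)$ with $i\in H$.

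\begin{defn}
At time $t$, partition $H$ into \emph{classes}. Each object $i$ with $(t,i)$ critical forms a class by itself. Every other object $i$ goes into the class $Q_{tj}$ with $j=\lfloor p_{ti}/u\rfloor$.

The \emph{profile} of a set $X\subseteq H$ at time $t$ is the vector $(|X\cap Q|)_Q$, indexed by the classes. An integer vector $k=(k_Q)_Q$ is an \emph{admissible profile} if $0\le k_Q\le|Q|$ for every class $Q$ and $\sum_j j\,k_{Q_{tj}}\le P_t/u$.
\end{defn}

A set of weight at most $C_t$ has profit at most $P_t$, so its profile is admissible. Decreasing a positive entry of an admissible profile leaves it admissible. In particular, admissible profiles can be enumerated by backtracking, in polynomial time per profile.

\subsubsection{Warm-up: a single time step}

Fix a time $t$ and an admissible profile $k$. The \emph{reference set} $R$ consists of the $k_Q$ lightest objects of each class $Q$, with ties broken by index. Let $\theta_Q$ be the largest weight in $R\cap Q$, or $0$ if $k_Q=0$. The \emph{deviation} of $i\in Q$ is $d_i=|w_{ti}-\theta_Q|$.

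Let $Y\subseteq H$ have profile $k$. In each class $Q$, the sets $Y\setminus R$ and $R\setminus Y$ have the same number of objects. Those of the first set weigh at least $\theta_Q$, and those of the second at most $\theta_Q$. Therefore
\begin{equation}\label{eq:dev}
w_t(Y)=w_t(R)+d(Y\sd R).
\end{equation}

We will round deviations instead of weights. A \emph{scale} is a number $D\in\{0\}\cup\{d_i:i\in H\}$. For $D>0$, the \emph{rounded deviation} of $i$ is $e_i=\lceil h\,d_i/D\rceil$. For $D=0$, we set $e_i=0$ if $d_i=0$ and $e_i=1$ otherwise. The next lemma shows that a single exchange frees enough weight to pay for all the rounding.

\begin{lemma}\label{lem:swap}
Let $X\subseteq H$ have profile $k$. There are a scale $D$ and a set $X'\subseteq H$ with profile $k$ such that:
\begin{enumerate}
\item either $X'=X$, or $X'$ is obtained from $X$ by exchanging two objects of the same class;
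\item $e(X'\sd R)\le h^2$;
\item every $Y\subseteq H$ with profile $k$ and $e(Y\sd R)=e(X'\sd R)$ satisfies $w_t(Y)\le w_t(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $d(X\sd R)=0$, take $D=0$ and $X'=X$. Then $e(X'\sd R)=0$. Any $Y$ as in the third item has $d(Y\sd R)=0$, so $w_t(Y)=w_t(X)$ by~\eqref{eq:dev}.

Otherwise, let $i$ be an object of $X\sd R$ with the largest deviation, and let $D=d_i>0$. Since $X$ and $R$ have the same profile, the class of $i$ contains another object $i'\in X\sd R$ such that exactly one of $i,i'$ is in $X$. Let $X'=X\sd\{i,i'\}$. This set has profile $k$, and $d(X'\sd R)\le d(X\sd R)-D$. Rounding up adds at most $1$ per object, so
\[
e(X'\sd R)\ \le\ \frac hD\,d(X'\sd R)+h\ \le\ \frac hD\,d(X\sd R)\ \le\ h^2 .
\]
For $Y$ as in the third item,
\[
d(Y\sd R)\le\frac Dh\,e(Y\sd R)=\frac Dh\,e(X'\sd R)\le d(X\sd R),
\]
and~\eqref{eq:dev} gives $w_t(Y)\le w_t(X)$.
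\end{proof}

\subsubsection{General case}

We now apply Lemma~\ref{lem:swap} at all time steps at once. The goal is the following result.

\begin{theorem}\label{th:list}
In time $2^{O(\kappa_H+T\sqrt K)}(h+1)^{O(T)}|I|^{O(1)}$, one can compute a list $\mathcal L$ of feasible solutions on $H$ with the following property. For every feasible solution $X$ on $H$, there is $Y\in\mathcal L$ such that
\[
w_t(Y_t)\le w_t(X_t)\ \text{ for all }t,\qquad\text{and}\qquad g_H(Y)\ge g_H(X)-3Tu .
\]
\end{theorem}

We first count profiles. Let $\Pi$ be the number of tuples $(k^1,\dots,k^T)$ in which each $k^t$ is an admissible profile at time $t$.

\begin{lemma}\label{lem:count}
$\Pi\le 2^{\kappa_H}(h+1)^T\exp(3T\sqrt K)$.
\end{lemma}
\begin{proof}
The critical pairs contribute a factor at most $2^{\kappa_H}$, and the classes $Q_{t0}$ a factor at most $(h+1)^T$. For the other classes we use the classical estimate for integer partitions. For any $s>0$, the number of sequences $(k_j)_{j\ge1}$ of nonnegative integers with $\sum_jjk_j\le M$ is at most
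\[
\sum_{(k_j)}\exp\Big(sM-s\sum_jjk_j\Big)
=\exp\Big(sM+\sum_{l\ge1}\frac1{l\,(\exp(sl)-1)}\Big)
\le\exp\Big(sM+\frac{\pi^2}{6s}\Big).
\]
Take $s=1/\sqrt K$ and $M=P_t/u$, and multiply over $t$. Since $\sum_tP_t/u\le KT$, the product is at most $\exp((1+\pi^2/6)T\sqrt K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:list}]
Number the objects of $H$ as $1,\dots,h$. We try every choice of an admissible profile $k^t$ and a scale $D_t$ for each $t$. There are at most $\Pi\,(h+1)^T$ choices. Each one fixes reference sets $R_t$ and rounded deviations $e_{ti}$.

For a given choice we run a dynamic program over the objects. Let $0\le s\le h$, let $\pi=(\pi^1,\dots,\pi^T)$ be a tuple of admissible profiles, and let $q\in\{0,\dots,h^2\}^T$. Define $G(s,\pi,q)$ as the largest value of a solution $Y$ on $\{1,\dots,s\}$ such that, for every $t$,
\[
Y_t\text{ has profile }\pi^t\qquad\text{and}\qquad e_t\big((Y_t\sd R_t)\cap\{1,\dots,s\}\big)=q_t .
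\]
Capacities are ignored in this definition, and $G(s,\pi,q)=-\infty$ if there is no such $Y$.

For $s=0$, the only finite entry is $G(0,0,0)=0$. For $s\ge1$, we try the $2^T$ schedules of object $s$. A schedule determines the reward of $s$ and its contributions to $\pi$ and $q$. These contributions are nonnegative, so after subtracting them we either get a negative coordinate, and reject the schedule, or reach an entry of the table for $s-1$.

For each $q$ such that $G(h,(k^1,\dots,k^T),q)$ is finite, we recover a solution attaining this value and add it to $\mathcal L$ if it is feasible. The total time is $\Pi^2\,2^T(h+1)^{O(T)}(K|I|)^{O(1)}$, which is within the stated bound by Lemma~\ref{lem:count}.

Now let $X$ be a feasible solution on $H$, and let $k^t$ be the profile of $X_t$. Lemma~\ref{lem:swap} gives a scale $D_t$ and a set $X'_t$ for each $t$. An exchange at time $t$ takes place in a class with at least two objects, hence in some $Q_{tj}$. It loses at most $u$ in knapsack profit and, as neither pair is critical, at most $2u$ in transition profit. So $g_H(X')\ge g_H(X)-3Tu$.

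Consider the choice $(k^t,D_t)_t$ and the entry with $q_t=e_t(X'_t\sd R_t)\le h^2$. The solution $X'$ is a candidate for this entry, so the recovered solution $Y$ has $g_H(Y)\ge g_H(X')$. By the third item of Lemma~\ref{lem:swap}, $w_t(Y_t)\le w_t(X_t)\le C_t$ for all $t$. Thus $Y\in\mathcal L$.
\end{proof}

\subsection{Packing the loose objects}\label{sec:loose}

Let $L$ be the set of loose objects. Their bonuses are tiny, so we may change their decisions $O(KT)$ times in total. This lets us choose the most profitable ones at each step separately. Below, $u$ and $P_t$ still refer to the original capacities.

\begin{lemma}\label{lem:loose}
Given capacities $0\le C'_t\le C_t$, one can compute in time $(2KT)^{O(T)}|I|^{O(1)}$ a solution on $L$ that respects them and whose value is within $5Tu$ of the best such solution.
\end{lemma}
\begin{proof}
Let $A_t=\{i\in L:p_{ti}>u\}$, and let $\bar p_{ti}=\lfloor Kp_{ti}/u\rfloor$ for $i\in A_t$. For $q\in\{0,\dots,K^2T\}$, let $Z_t(q)$ be a lightest subset of $A_t$ with $\bar p_t(Z_t(q))=q$, if there is one. These sets are computed by the usual dynamic program for {\sc Knapsack}.

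We try every vector $(q_1,\dots,q_T)$ such that each $Z_t(q_t)$ exists and has weight at most $C'_t$. For each of them we solve $(LP)$ on $L$, allowing only the schedules that agree with $Z_t(q_t)$ on $A_t$ at every time $t$. This program is feasible, since we may take exactly the sets $Z_t(q_t)$. We round an optimal basic solution as explained below, and return the best solution found. The running time is as claimed.

\medskip\noindent{\it Fact 1. For some vector $(q_t)$, the value of $(LP)$ is within $3Tu$ of the optimum on $L$.}

Let $Y^*$ be an optimal solution on $L$, and let $q_t=\bar p_t(Y^*_t\cap A_t)\le KP_t/u\le K^2T$. At each time $t$, replace $Y^*_t\cap A_t$ by $Z_t(q_t)$. No weight increases, so the vector $(q_t)$ is tried, and the new solution is feasible for its program.

Both $Y^*_t\cap A_t$ and $Z_t(q_t)$ have weight at most $C_t$, so each contains at most $P_t/u$ objects. The two sets have the same rounded profit, so the knapsack profit at time $t$ drops by at most $(P_t/u)(u/K)$. At most $2P_t/u$ decisions change at time $t$, and each costs at most $u/K$ in transition profit. The total loss is at most $3\sum_tP_t/K\le3Tu$.

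\medskip\noindent{\it Fact 2. A basic solution $y$ of $(LP)$ can be rounded with a loss of at most $2Tu$.}

Let $F$ be the set of split objects, so that $|F|\le T$, and let $x_{ti}=\sum_{\sigma\ni t}y_{i\sigma}$. If $i\notin F$ or $i\in A_t$, then $x_{ti}\in\{0,1\}$, and we keep this decision.

At each time $t$, solve the fractional knapsack problem on $F\setminus A_t$ with capacity $\sum_{i\in F\setminus A_t}w_{ti}x_{ti}$. Take an optimal solution with at most one fractional object, and drop that object. Its profit is at most $u$, because it is not in $A_t$. The result is feasible, and the knapsack profit is at most $u$ per step below that of $y$. The transition profit of the objects outside $F$ is unchanged. That of the objects in $F$ was at most $|F|\,u/K\le Tu$.
\end{proof}

\subsection{An EPTAS for a bounded number of time steps}\label{sec:short}

The algorithm tries each listed solution on the sticky objects and fills the remaining room with loose objects.

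\medskip\noindent\textbf{Algorithm $EPTAS_{Short}$} (input: an instance and an integer $K\ge T$)
\begin{enumerate}
\item Compute $V$. If $V=0$, output the empty solution. Otherwise compute $u$, the set $H$ of sticky objects and the set $L$ of loose objects.
\item Compute the list $\mathcal L$ of Theorem~\ref{th:list}. If $H=\emptyset$, the list contains only the empty solution.
\item For each $Y\in\mathcal L$, apply Lemma~\ref{lem:loose} with $C'_t=C_t-w_t(Y_t)$, and merge the result with $Y$.
\item Return the merged solution of largest value.
\end{enumerate}

\begin{theorem}\label{th:short}
$EPTAS_{Short}$ returns a feasible solution of value at least $\OPT-8V/K$. Its running time is $2^{O(\kappa+T\sqrt K)}|I|^{O(1)}$, which is at most $2^{O(KT)}|I|^{O(1)}$.
\end{theorem}
\begin{proof}
We have $h\le K^2T$ and $T\le K$. So the factors $(h+1)^{O(T)}$ and $(2KT)^{O(T)}$ are both $2^{O(T\sqrt K)}$. This gives the first time bound, and the second follows from~\eqref{eq:kappa}.

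Let $X^*$ and $Y^*$ be the restrictions of an optimal solution to $H$ and to $L$. Let $Y\in\mathcal L$ be the solution that Theorem~\ref{th:list} provides for $X^*$. Since $w_t(Y_t)\le w_t(X^*_t)$, the solution $Y^*$ respects the capacities $C_t-w_t(Y_t)$. The merged solution for this $Y$ therefore has value at least
\[
g_H(X^*)-3Tu+g_L(Y^*)-5Tu=\OPT-8V/K .\qedhere
\]
\end{proof}

\subsection{Generalization to an arbitrary number of time steps}\label{sec:long}

As in~\cite{BET}, we cut the horizon into short windows and give up the bonuses between windows.

\medskip\noindent\textbf{Algorithm $EPTAS_{MK}$} (input: an instance and $\epsilon\in(0,1)$)
\begin{enumerate}
\item Let $K=\lceil27/\epsilon\rceil$. Choose a residue $\rho$ modulo $K$ that minimizes $\sum_{t\equiv\rho}\sum_iB_{ti}$.
\item Cut the horizon between $t$ and $t+1$ for all $t\equiv\rho \pmod K$ with $1\le t<T$.
\item Run $EPTAS_{Short}$ on each window, viewed as an instance of its own, and concatenate the solutions.
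\end{enumerate}

\begin{theorem}\label{th:main}
$EPTAS_{MK}$ is a deterministic $(1-\epsilon)$-approximation algorithm for {\sc Multistage Knapsack} with running time $2^{O(\min\{T,\,1/\epsilon\}/\epsilon)}|I|^{O(1)}$.
\end{theorem}
\begin{proof}
There are at most $T$ windows, each with at most $\min\{T,K\}$ steps. The running time follows from Theorem~\ref{th:short}.

Let $\OPT_J$ and $V_J$ be the quantities $\OPT$ and $V$ for window $J$. Clearly $\sum_JV_J\le V$. The bonuses at the cuts sum to at most $\beta/K$, so restricting an optimal solution to the windows gives $\sum_J\OPT_J\ge\OPT-\beta/K$. By Theorem~\ref{th:short} and Lemma~\ref{lem:V}, the output has value at least
\[
\sum_J\Big(\OPT_J-\frac{8V_J}K\Big)\ \ge\ \OPT-\frac{9V}K\ \ge\ \Big(1-\frac{27}K\Big)\OPT\ \ge\ (1-\epsilon)\OPT.\qedhere
\]
\end{proof}

The dominant term of the exponent comes from the critical pairs alone. This gives a better bound in the uniform case.

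\begin{prop}\label{prop:uniform}
With a uniform bonus, a $(1-\epsilon)$-approximate solution can be computed in time $2^{O(1/\epsilon+\min\{T,\,1/\epsilon\}/\sqrt\epsilon)}|I|^{O(1)}\le2^{O(\epsilon^{-3/2})}|I|^{O(1)}$.
\end{prop}
\begin{proof}
Let $B$ be the bonus, and consider a window with $T'$ steps. If it has no critical pair, Theorem~\ref{th:short} handles it in time $2^{O(T'\sqrt K)}|I|^{O(1)}$. Otherwise $T'\ge2$, and its unit satisfies
\[
2B>u\ge\frac{n(T'-1)B}{KT'}\ge\frac{nB}{2K}.
\]
Hence $n<4K$. We then solve the window exactly in time $4^n|I|^{O(1)}$, by dynamic programming over time with the set $S_t$ as the state.
\end{proof}

\section{Hardness and equivalence results}

We complement Theorem~\ref{th:main} in two ways.
\begin{itemize}
\item Its exponent is essentially optimal for every growth rate of $T$ (Section~\ref{sec:lower}).
\item For fixed $T\ge2$, approximating the problem is equivalent to solving {\sc Subset Sum} (Section~\ref{sec:equiv}).
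\end{itemize}
Both results use the same gadget.

\subsection{Testing an equation in two time steps}

The gadget combines the standard encoding of an equation by two knapsack constraints (see~\cite{KS}) with the choice of profits and bonus in the no-FPTAS proof of~\cite{BET}.

Let $A$ be a set of objects carrying nonnegative integers $a_i$, and let $s\ge0$ and $\ell\ge1$ be integers. Put $M=1+s+a(A)$. The \emph{gadget for $(A,a,s,\ell)$} has two time steps. At the first step, the weights are $M+a_i$ and the capacity is $\ell M+s$. At the second step, the weights are $M-a_i$ and the capacity is $\ell M-s$. All profits are $1$ and all bonuses are $2$.

\begin{lemma}\label{lem:gadget}
Every feasible solution $(X,X')$ of the gadget has value $2|A|+2\ell-\Delta$ for some integer $\Delta\ge0$. If $\Delta=0$, then $X=X'$, $|X|=\ell$ and $a(X)=s$. Conversely, if $|X|=\ell$ and $a(X)=s$, then $(X,X)$ is feasible and has $\Delta=0$.
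\end{lemma}
\begin{proof}
The value is $|X|+|X'|+2|A|-2|X\sd X'|$, so
\[
\Delta=2(\ell-|X\cap X'|)+|X\sd X'|.
\]
The set $X\cap X'$ satisfies both capacity constraints. Adding them gives $|X\cap X'|\le\ell$, so $\Delta\ge0$. If $\Delta=0$, then $X=X'$ and $|X|=\ell$, and the two constraints read $a(X)\le s$ and $a(X)\ge s$. The converse is immediate.
\end{proof}

\subsection{No substantially faster scheme}\label{sec:lower}

One gadget can test about $1/\epsilon$ clauses of a formula. To test more, we place $r$ gadgets one after the other. They share the objects that represent the variables, and a small bonus keeps the decisions for these objects consistent over time. It is small enough not to inflate the optimum when $r\le\sqrt m$.

\begin{prop}\label{prop:red}
Given a 3-CNF formula $\varphi$ with $m$ clauses and an integer $1\le r\le\sqrt m$, one can compute in polynomial time an instance with $T=2r$ and a number $U\le32m$ such that:
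\begin{itemize}
\item if $\varphi$ is satisfiable, then $\OPT=U$;
\item if every assignment violates at least $\gamma m$ clauses, then $\OPT\le U-\gamma r/2$.
\end{itemize}
\end{prop}
\begin{proof}
Partition the clauses into nonempty blocks $\Phi_1,\dots,\Phi_r$ of size at most $\mu=\lceil m/r\rceil\le2m/r$. Let $W_j$ be the set of variables occurring in $\Phi_j$. Let $o_v$ be the number of clauses in which variable $v$ occurs, so that $\sum_vo_v\le3m$.

\medskip\noindent{\it Objects.} There are two objects $v$ and $\bar v$ for each variable $v$, and three objects $(c,0)$, $(c,1)$, $(c,2)$ for each clause $c$. Let $A_j$ be the set of objects of the variables in $W_j$ and of the clauses in $\Phi_j$. Call $X\subseteq A_j$ \emph{valid} if:
\begin{enumerate}
\item for each $v\in W_j$, it contains exactly one of $v$ and $\bar v$;
\item for each $c\in\Phi_j$, it contains exactly one of the objects $(c,z)$;
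\item for each $c\in\Phi_j$, the number of literals of $c$ in $X$, plus the sum of the $z$ with $(c,z)\in X$, equals $3$.
\end{enumerate}
A valid set has $\ell_j=|W_j|+|\Phi_j|$ objects and contains a literal of every clause of $\Phi_j$. Conversely, the true literals of an assignment of $W_j$ that satisfies $\Phi_j$ extend to a valid set. Note that $|A_j|\le9|\Phi_j|$ and $\ell_j\le4|\Phi_j|$.

The three conditions are linear equations with nonnegative integer coefficients, and no left-hand side can exceed $6$. Give each equation its own decimal digit, as in the textbook reduction to {\sc Subset Sum}. No carries occur, so we obtain integers $a^j_i$ and $s_j$ with $O(m)$ digits such that $X\subseteq A_j$ is valid if and only if $a^j(X)=s_j$.

\medskip\noindent{\it Time steps.} Steps $2j-1$ and $2j$ carry the gadget for $(A_j,a^j,s_j,\ell_j)$. All weights, profits and bonuses not specified by the gadgets are $0$. Finally, for every variable $v$ and every $t<2r$, we add $o_v/\mu$ to the bonus $B_{tv}$ of the object $v$. Let
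\[
U=\sum_{j=1}^r(2|A_j|+2\ell_j)+(2r-1)\sum_v\frac{o_v}\mu\ \le\ 26m+6r^2\ \le\ 32m .
\]
Consider a feasible solution $S$. Let $\Delta_j$ be given by Lemma~\ref{lem:gadget} for the pair $(S_{2j-1}\cap A_j,S_{2j}\cap A_j)$, and let $\chi_v$ be the number of times the decision for object $v$ changes. Then
\begin{equation}\label{eq:loss}
U-g(S)=\sum_j\Delta_j+\frac1\mu\sum_v o_v\,\chi_v\ \ge\ 0 .
\end{equation}

Suppose that $\varphi$ has a satisfying assignment. At all times, take its true literals and, for each clause $c$, the object $(c,z)$ required by the third condition. This set is valid on every $A_j$ and never changes. So the solution is feasible and has value $U$.

Suppose now that every assignment violates at least $\gamma m$ clauses, and let $S$ be feasible. Set $v$ to true if and only if $v\in S_1$. Consider a clause $c\in\Phi_j$ such that $\Delta_j=0$ and $\chi_v=0$ for all variables $v$ of $c$. The set $S_{2j-1}\cap A_j$ is valid and agrees with our assignment on these variables, so $c$ is satisfied. Counting the other clauses and using~\eqref{eq:loss}, we get
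\[
\gamma m\ \le\ \mu\sum_j\Delta_j+\sum_vo_v\,\chi_v\ =\ \mu\,(U-g(S)).
\]
Hence $U-g(S)\ge\gamma m/\mu\ge\gamma r/2$.
\end{proof}

For $0\le\alpha\le1$, Theorem~\ref{th:main} handles the instances with $T\le2\epsilon^{-\alpha}$ in time $2^{O(\epsilon^{-(1+\alpha)})}|I|^{O(1)}$. The power $1+\alpha$ cannot be lowered.

\begin{theorem}\label{th:lower}
Let $\alpha\in[0,1]$ be rational and let $\delta\in(0,1)$. Unless Weak ETH fails, no algorithm computes a $(1-\epsilon)$-approximate solution, for all $\epsilon$ and all instances with $T\le2\epsilon^{-\alpha}$, in time $2^{O(\epsilon^{-(1+\alpha)(1-\delta)})}|I|^{O(1)}$.
\end{theorem}
\begin{proof}
Let $\varphi_0$ be a 3-CNF formula with $m_0$ clauses. Apply Theorem~\ref{th:pcp}, with $\gamma$ rational, to get a formula $\varphi$ with $m$ clauses. Then apply Proposition~\ref{prop:red} with $r=\lfloor m^{\alpha/(1+\alpha)}\rfloor\le\sqrt m$, and put $\epsilon=\gamma r/(65m)$. We have
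\[
m^{1/(1+\alpha)}\ \le\ \frac1\epsilon\ \le\ \frac{130}\gamma\,m^{1/(1+\alpha)},
\]
so $T=2r\le2\epsilon^{-\alpha}$. Moreover $\epsilon U<\gamma r/2$. A $(1-\epsilon)$-approximate solution therefore has value greater than $U-\gamma r/2$ if and only if $\varphi_0$ is satisfiable. An algorithm as in the statement would decide this in time $2^{O(m^{1-\delta})}m_0^{O(1)}=2^{O(m_0^{1-\delta/2})}$.
\end{proof}

Proposition~\ref{prop:red} itself loses only constant factors: $T/\epsilon=O(m)$ in the proof above. The only loss in the exponent beyond a constant factor is the polylogarithmic one in Theorem~\ref{th:pcp}.

\subsection{Equivalence with {\sc Subset Sum} for a constant number of time steps}\label{sec:equiv}

In {\sc Subset Sum} we are given $\nu$ nonnegative integers and a target, and we ask whether some of the integers add up to the target. In this section, the constants in the $O$-notation may depend on $T$.

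\begin{theorem}\label{th:equiv}
Fix $T\ge2$. Let $f:[1,\infty)\to[1,\infty)$ be nondecreasing, with $f(x)=\Omega(\sqrt x)$ and $f(2x)=O(f(x))$. The following statements are equivalent.
\begin{enumerate}
\item {\sc Multistage Knapsack} with $T$ steps has an approximation scheme with running time $2^{O(f(1/\epsilon))}|I|^{O(1)}$.
\item {\sc Subset Sum} can be solved in time $2^{O(f(\nu))}$ times a polynomial in the input length.
\end{enumerate}
\end{theorem}

We need to replace an inequality by a few equations. The idea is due to Nederlof, van Leeuwen and van der Zwaan~\cite{NLZ}; we include a proof of the version we use.

\begin{lemma}\label{lem:ineq}
Given nonnegative integers $a_1,\dots,a_\nu$ and $C$, one can compute in polynomial time a list of linear equations with nonnegative integer coefficients such that $y\in\{0,1\}^\nu$ satisfies $\sum_ja_jy_j\le C$ if and only if it satisfies at least one equation of the list.
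\end{lemma}
\begin{proof}
Let $\Lambda\ge0$ be the least integer with $2^\Lambda>C$. For $0\le z\le\Lambda$, define
\[
s_z(y)=\lfloor C/2^z\rfloor-\sum_j\lceil a_j/2^z\rceil\,y_j .
\]
The list consists of the equations $s_z(y)=s$ for $0\le z\le\Lambda$ and $0\le s\le\nu$. We omit those with $s>\lfloor C/2^z\rfloor$, which have no solution. Each equation implies the inequality.

Conversely, suppose that $s_0(y)\ge0$, and take the largest $z$ with $s_z(y)\ge0$. If $z=\Lambda$, then $s_z(y)=0$. Otherwise $s_{z+1}(y)\le-1$, and $s_z(y)\le2s_{z+1}(y)+1+\nu\le\nu$. In both cases $y$ satisfies an equation of the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equiv}]
Assume the first statement, and consider numbers $a_1,\dots,a_\nu$ with a target $s\ge1$. For each $\ell\in\{1,\dots,\nu\}$, build the gadget of Lemma~\ref{lem:gadget}, and append $T-2$ steps in which all data are $0$. All values are integers and at most $4\nu$, so the scheme with $\epsilon=1/(4\nu+1)$ finds an optimal solution. The answer is yes if and only if the optimum is $2\nu+2\ell$ for some $\ell$.

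Now assume the second statement. We may suppose that $V>0$. Let $K=\lceil9/\epsilon\rceil$, and let $A$ be the set of objects that belong to some critical pair. By~\eqref{eq:kappa}, $|A|\le2KT$. The set $H=N\setminus A$ has $\kappa_H=0$, so Theorem~\ref{th:list} computes its list $\mathcal L$ in time $2^{O(\sqrt K)}|I|^{O(1)}$. (If $H=\emptyset$, the list contains only the empty solution.) For each $Y\in\mathcal L$, we compute an optimal solution on $A$ for the capacities $C_t-w_t(Y_t)$ and merge it with $Y$. As in Theorem~\ref{th:short}, the best result has value at least $\OPT-3Tu\ge(1-9/K)\OPT$.

It remains to solve $(ILP)$ on $A$, with all schedules allowed. It has $\nu=2^T|A|=O(K)$ variables. Scale its data to integers, and let $\Gamma$ be the largest reward. Maximizing the objective is the same as minimizing $\sum_{i,\sigma}(\Gamma-g_i(\sigma))\,y_{i\sigma}$. By binary search, it suffices to solve systems made of the $|A|$ equations of $(ILP)$ and $T+1$ inequalities with nonnegative coefficients.

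Apply Lemma~\ref{lem:ineq} to each inequality, and try every way of picking one equation from each list. As $T$ is fixed, this gives polynomially many systems of equations. Each system becomes a single equation when we write its equations as digits in a base larger than all their right-hand sides and coefficient sums. This is a {\sc Subset Sum} instance with $\nu$ numbers of polynomial length, and a solution can be recovered with $\nu$ more calls. The total time is $2^{O(\sqrt K+f(O(K)))}|I|^{O(1)}=2^{O(f(1/\epsilon))}|I|^{O(1)}$.
\end{proof}

\section{Conclusion}

{\sc Multistage Knapsack} has an EPTAS, and under Weak ETH the exponent $\min\{T,1/\epsilon\}/\epsilon$ of its running time is optimal up to a factor $\epsilon^{-o(1)}$. For fixed $T$, the remaining gap is exactly the open question of the complexity of {\sc Subset Sum}. For unbounded $T$ we have no such equivalence, and we do not exclude that logarithmic factors can be removed from the exponent. It would also be interesting to settle the case of a uniform bonus, where Proposition~\ref{prop:uniform} and Lemma~\ref{lem:gadget} leave the right power of $1/\epsilon$ between $1$ and $3/2$.

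\end{document}
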